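\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath, amssymb, enumerate}

\numberwithin{equation}{section}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\la}{\lessapprox}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The optimal rate for approximately Hadamard matrices]{The optimal rate for approximately Hadamard matrices in almost all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
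Let $\kappa(n)$ be the least condition number of an $n\times n$ matrix with $\pm1$ entries. Dong and Rudelson proved that $\kappa(n)$ is bounded, and the best estimate that follows from later work is $\kappa(n)\le 1+n^{-1/4+o(1)}$. We prove that $\kappa(n)\le 1+n^{-59/160+o(1)}$ for all $n$, and that $\kappa(n)\le 1+n^{-1/2+o(1)}$ for almost all $n$. The second estimate holds for all $n$ if the gaps between primes are subpolynomial.

The exponent $1/2$ is optimal: we show that $\kappa(n)\ge 1+\sqrt{n-1}/n$ whenever $n\ge3$ is not divisible by $4$.
\end{abstract}

\maketitle

\section{Introduction and main results} \label{sec: intro}

Let $V$ be an $n\times n$ \emph{sign matrix}, that is, a matrix with $\pm1$ entries. Its condition number
\[
 \kappa(V)=\frac{s_{\max}(V)}{s_{\min}(V)}\in[1,\infty]
\]
measures the quality of the Riesz basis formed by its columns. Denote by $\kappa(n)$ the minimum of $\kappa(V)$ over all such matrices. In terms of frames, $\kappa(n)$ is, with high probability, the condition number of the best basis contained in a frame of $N\ge3^n$ random sign vectors, since such a frame contains every sign vector. The equality $\kappa(n)=1$ means that there is a Hadamard matrix of order $n$, and for $n\ge3$ this requires $4\mid n$. We study how close to $1$ one can come in a general dimension.

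Dong and Rudelson \cite[Theorem 1.2]{DR} proved that $\kappa(n)$ is bounded, and Steinerberger \cite{St} showed that circulant matrices suffice for this. Alexeev, Jasper, and Mixon \cite{AJM} obtained the estimates
\[
 1+\frac{c\log n}{n}\le\kappa(n)\le 1+n^{-17/92+o(1)},
\]
the first one for large $n$ not divisible by $4$, and asked for the correct exponent. Their upper bound depends on the gaps between the orders of Hadamard matrices. These gaps were recently shown to be $n^{o(1)}$, see \cite{Ko}, \cite{Ma}, and \cite[Lemma 2]{Yo}. With this input, the argument of \cite{AJM} gives the exponent $1/4$, and it gives no more under the Hadamard conjecture. As observed in \cite{AJM}, symmetric conference matrices achieve the exponent $1/2$, but their orders are even and form a set of density zero.

Our first result goes beyond $1/4$ in all dimensions.

\begin{theorem} \label{th: all}
Let $0<\theta<2/3$ be such that the interval $[x-x^\theta,x]$ contains a prime for all sufficiently large $x$. Then
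\[
 \kappa(n)\le 1+n^{-1/2+\theta/4+o(1)} \qquad\text{as } n\to\infty.
\]
In particular, $\kappa(n)\le 1+n^{-59/160+o(1)}$ unconditionally.
\end{theorem}

The exponent $59/160=0.36875$ comes from the value $\theta=21/40$ of Baker, Harman, and Pintz \cite{BHP}. In a typical dimension, the loss of $\theta/4$ can be removed.

\begin{theorem} \label{th: almost all}
For every $\e>0$ there is $c>0$ such that
\[
 \kappa(n)\le 1+n^{-1/2+\e}
\]
for all but $O_\e(X^{1-c})$ of the integers $n\le X$.
\end{theorem}

Let us describe the strategy. The construction in \cite{AJM} rounds a scaled orthogonal matrix $W$ at random. This adds a noise $E$ of norm about $n^{1/4}$, which changes the Gram matrix by $W^\top E+E^\top W+E^\top E$. The linear term has norm about $n^{3/4}$, and the quadratic one only $n^{1/2}$. We therefore look for a noise for which the linear term vanishes. The Paley matrix of a prime order $q$ commutes, up to a sign, with all affine permutations of $\Z_q$. This allows us to couple several Paley matrices by sums of about $\sqrt q$ such permutations with no linear error. The sums are large on constant vectors and small on their orthogonal complement. We use them to create a kernel of a prescribed dimension, possibly odd, which is then removed by adding rows and columns.

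Two auxiliary families of nearly orthogonal matrices are needed to turn this into a sign matrix of order $n$. The first has a square block of zeros and serves to adjust the order. The second has zeros exactly where the permutations have to be inserted. They are constructed in Sections \ref{sec: hole} and \ref{sec: zeros} from the material of Section \ref{sec: flat}. The main construction is in Section \ref{sec: approx}, and Theorems \ref{th: all} and \ref{th: almost all} are derived in Section \ref{sec: prime}.

The next theorem shows that the exponent $1/2$ cannot be increased.

\begin{theorem} \label{th: lower}
If $n\ge3$ is not divisible by $4$, then
\[
 \kappa(n)\ge 1+\frac{\sqrt{n-1}}{n}.
\]
\end{theorem}

Its short proof is given in Section \ref{sec: lower}. Together, Theorems \ref{th: almost all} and \ref{th: lower} yield
\begin{equation} \label{eq: rate}
 \kappa(n)=1+n^{-1/2+o(1)}
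\end{equation}
for all $n$ not divisible by $4$ outside a set of density zero. We do not prove unconditionally that this exceptional set can be omitted. By Theorem \ref{th: all}, it can be omitted if the gap following a prime $p$ is $p^{o(1)}$, and in particular under Cram\'er's conjecture.

\section{Flat sets} \label{sec: flat}

Below, $X$ is a sufficiently large parameter. We write $a\la b$ if $a\le X^{o(1)}b$, where the factor $X^{o(1)}$ depends on $X$ only. The letters $C,c$ denote positive constants, $\norm{\cdot}$ is the operator norm, $\one$ is a vector of ones, and $e(t)=\exp(2\pi it)$. For a square matrix $M$ of order $m$, set
\[
 \err(M)=\norm{M^\top M-mI}=\err(M^\top).
\]
Note that
\begin{equation} \label{eq: kappa}
 \kappa(M)\le 1+2\err(M)/m \qquad\text{if } \err(M)\le m/2.
\end{equation}
If $T$ is a power of two, then $h_1=\one,h_2,\dots,h_T$ are the columns of the Walsh--Hadamard matrix of order $T$. The matrices $h_lh_l^\top/T$ are mutually orthogonal projections. Hence for square matrices $F_l$ of the same size,
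\begin{equation} \label{eq: layers}
 \sum_{l=1}^T F_l\otimes h_lh_l^\top \quad\text{is unitarily equivalent to}\quad \bigoplus_{l=1}^T TF_l .
\end{equation}

Let $\mu$ be a power of two. Call a finite set $P\subset\Z$ \emph{$\mu$-flat} if there are $\mu\times\mu$ sign matrices $F_x$, $x\in P$, such that $F(t)=\sum_{x\in P}e(xt)F_x$ satisfies
\[
 F(t)^*F(t)=\mu|P|\,I \qquad\text{for all } t\in\R.
\]
A sum of sets is \emph{direct} if each of its elements has a unique representation. The last part of the following lemma is a version of the anticommutation argument used for the asymptotic existence of Hadamard matrices, see \cite{Cr1}.

\begin{lemma} \label{lem: flat}
Flat sets have the following properties.
\begin{enumerate}[\rm (1)]
\item A $\mu$-flat set is $2\mu$-flat, and its translates and reflections are $\mu$-flat.
\item A direct sum of a $\mu$-flat and a $\mu'$-flat set is $\mu\mu'$-flat.
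\item If $b$ is a power of two and each $|O_i|$ divides $b$, then a direct sum $O_1+\dots+O_k$ is $b$-flat.
\item A disjoint union of a $\mu$-flat set and its reflection is $2\mu$-flat.
\item A disjoint union of $k$ sets which are $\mu$-flat and symmetric about the same point is $(2\mu)^{2k}$-flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow by taking tensor products and replacing $F(t)$ by $e(xt)F(\pm t)$. Part (4) follows from \eqref{eq: layers} with $T=2$.

For (3), let $H_i$ and $H$ be Hadamard matrices of orders $|O_i|$ and $b$, and put
\[
 N_i(t)=\big(\diag(e(xt))_{x\in O_i}\,H_i\big)\otimes I_{b/|O_i|}.
\]
Then $N_i^*N_i=|O_i|I$. Every coefficient of $N_i$ has exactly one nonzero entry, equal to $\pm1$, in each column. This property is preserved by products, so the coefficients of $F=HN_1\cdots N_k$ are sign matrices.

For (5), translate the sets $P_1,\dots,P_k$, possibly by a half-integer, so that $P_i=-P_i$. Let $F_i(t)$ be the corresponding functions, and set
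\[
 Y=\sum_{i=1}^k \begin{pmatrix} I_\mu&0\\0&-I_\mu\end{pmatrix}^{\otimes(i-1)}\otimes
 \begin{pmatrix}0&F_i\\F_i^*&0\end{pmatrix}\otimes I_{2\mu}^{\otimes(k-i)} .
\]
The summands are Hermitian and anticommute, so $Y^*Y=\mu\sum_i|P_i|\,I$. Index the rows and columns by the group $G=(\Z_2\times\Z_\mu)^k$. If $x\in P_i$, then the coefficient of $e(xt)$ in $Y$ has the entry $\pm1$ at $(a,a')$ when $a-a'$ lies in the subset $\{1\}\times\Z_\mu$ of the $i$-th factor, and $0$ otherwise. Let $G_0$ be the subgroup on which the $\Z_\mu$-coordinates sum to zero, and let $T=|G_0|=|G|/\mu$. For every $i$, the above subset meets each coset of $G_0$ once. Therefore, if $L_1,\dots,L_T$ are the matrices of the translations by $G_0$, then all coefficients of $\sum_l L_lY\otimes h_lh_l^\top$ are sign matrices. By \eqref{eq: layers}, the union is $\mu T^2$-flat, and $\mu T^2\le(2\mu)^{2k}$.
\end{proof}

We will need the following corollary. The greedy decomposition in its proof and the resulting Hadamard orders are known, see \cite{Ma} and \cite[Section 3]{Yo}.

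\begin{corollary} \label{cor: interval}
There is a power of two $\nu=\nu(X)\la1$ such that all integer intervals of length at most $4X$ are $\nu$-flat. Moreover, for every $1\le m\le4X$ there exist
\begin{enumerate}[\rm (1)]
\item a Hadamard matrix of order $\nu m$;
\item a matrix $W$ of order $\nu m$ with zero $\nu\times\nu$ diagonal blocks and $\pm1$ entries elsewhere, such that $W^\top W=\nu(m-1)I$.
\end{enumerate}
\end{corollary}

\begin{proof}
For every $g=2^i10^j$ there is a Golay pair, that is, polynomials $f_1,f_2$ of the form $\sum_{x=0}^{g-1}\pm e(xt)$ with $|f_1|^2+|f_2|^2=2g$, see \cite{Tu}. The matrix with rows $(f_1,f_2)$ and $e((g-1)t)(-\bar f_2,\bar f_1)$ shows that intervals of length $g$ are $2$-flat. Since $\log_210$ is irrational, for every $\eta>0$ and all large $L$ there is such a $g$ in $[(1-\eta)L,L]$. Greedy subtraction thus writes every $L\le4X$ as a sum of at most $\log X/\log(1/\eta)+O_\eta(1)$ such numbers. As $\eta$ is arbitrary, $o(\log X)$ terms suffice.

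Split the left half of an interval accordingly, and join each piece with its mirror image. Add the midpoint as a separate piece if the length is odd. The first assertion now follows from Lemma \ref{lem: flat}(4),(5).

The block circulant matrix $(F_{x-y})_{x,y\in\Z_m}$ is unitarily equivalent to the direct sum of $F(\xi/m)$, $\xi\in\Z_m$. Applying this to the intervals $[0,m-1]$ and $[1,m-1]$, we get (1) and (2).
\end{proof}

\section{Matrices with a hole} \label{sec: hole}

All our matrices will be put together by one scheme. It is a form of the weaving of Craigen \cite{Cr2}, with additional rows and columns distributed as in Wilson's construction of orthogonal Latin squares \cite{Wi}.

Let $T$ be a power of two, and let $\Omega$ be a disjoint union of sets $\Omega_1,\dots,\Omega_T$ of size $s$ and a set $D$. Suppose that $R_{i,j},R'_{i,j}\subset D$ satisfy
\[
 |R_{i,j}|=|R'_{i,j}|,\qquad D=\bigsqcup_{i=1}^T R_{i,j}\ \text{ for all } j,\qquad D=\bigsqcup_{j=1}^T R'_{i,j}\ \text{ for all } i.
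\]
Sets which are not specified are understood to be empty. Let $S_{i,j}$ be a square matrix with rows indexed by $\Omega_i\cup R_{i,j}$ and columns indexed by $\Omega_j\cup R'_{i,j}$. We call these matrices \emph{cells}. Every position of $\Omega\times\Omega$ outside $D\times D$ belongs to exactly one cell. Extending the cells by zero, define their \emph{assembly}
\begin{equation} \label{eq: assembly}
 M=\sum_{i,j=1}^T S_{i,j}\otimes h_jh_i^\top ,
\end{equation}
a matrix of order $T^2s+T|D|$. Each of the two families
\[
 \RR_{i,j}=\R^{\Omega_i\cup R_{i,j}}\otimes h_j,\qquad \CC_{i,j}=\R^{\Omega_j\cup R'_{i,j}}\otimes h_i
\]
is an orthogonal decomposition of $\R^\Omega\otimes\R^T$. In the natural orthonormal bases, $M$ maps $\CC_{i,j}$ to $\RR_{i,j}$ by the matrix $TS_{i,j}$. In particular,
\begin{equation} \label{eq: err assembly}
 \err(M)\le T^2\big(|D|+\max_{i,j}\err(S_{i,j})\big).
\end{equation}

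An \emph{$(s,d)$-matrix} is a matrix of order $s+d$ with a $d\times d$ block of zeros, the hole, and with $\pm1$ entries elsewhere. When it is used as a cell, the hole is placed at $R_{i,j}\times R'_{i,j}$.

\begin{lemma} \label{lem: hole}
There is a power of two $\gamma=\gamma(X)\la1$, divisible by $\nu$, with the following property. If $s$ and $d$ are multiples of $\gamma$ with $X^{0.9}\le s\le2X$ and $0\le d\le X^{2/3}$, then there is an $(s,d)$-matrix $M$ with $\err(M)\la d+\sqrt X$.
\end{lemma}

\begin{proof}
We proceed in three steps, with $s\le2X$ throughout. In each of them, the case $d=0$ is covered by a Hadamard matrix, so we assume that $d>0$.

\emph{Step 1. If $2\nu^2\mid d$ and $2\nu d\mid s$, then there is an $(s,d)$-matrix with error $d$.}
Put $\delta=d/2$ and $m=s/(2d)$. Corollary \ref{cor: interval} provides Hadamard matrices $U$ and $H$ of orders $m$ and $\delta$. Let $W'$ be the tensor product of the matrix of order $\nu(m+1)$ from Corollary \ref{cor: interval}(2) with a Hadamard matrix of order $\delta/\nu$. Its $\delta\times\delta$ diagonal blocks vanish, and $W'^\top W'=m\delta I$. Form the assembly with $T=2$, $|\Omega_i|=m\delta$, $|D|=\delta$, $R_{i,i}=R'_{i,i}=D$, and
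\[
 S_{1,1}=S_{2,2}=W',\qquad S_{1,2}=U\otimes H,\qquad S_{2,1}=U^\top\otimes H.
\]
Add $I_m\otimes H\otimes h_2h_2^\top$ on $\Omega_1\times\Omega_1$ and $-I_m\otimes H\otimes h_1h_1^\top$ on $\Omega_2\times\Omega_2$. This fills exactly the zeros outside $D\times D$, and so produces an $(s,d)$-matrix. It acts as $2W'$ on $\CC_{1,1}$ and on $\CC_{2,2}$, and maps $\CC_{2,1}\oplus\CC_{1,2}$ to $\RR_{1,2}\oplus\RR_{2,1}$ by
\[
 2\begin{pmatrix} I_m&U\\U^\top&-I_m\end{pmatrix}\otimes H.
\]
Its squared singular values are therefore $4m\delta=s$ and $4(m+1)\delta=s+2d$.

\emph{Step 2. There is a power of two $\gamma_1\la1$ such that, if $s=\gamma_12^uv$ with integers $u\ge0$ and $1\le v\le2^u$, and if $\gamma_1\mid d$ and $d\le2^uv$, then there is an $(s,d)$-matrix with error $\la d$.}
Let $T$ be the least power of two exceeding $2\log_2(4X)$, and put $\gamma_1=4\nu^3T^2$. Write $d/(2\nu^2T)=av+a'$ with $0\le a'<v$ and $a\le2^u$. The binary expansions of $a$ and $a'$ represent this number as a sum of at most $T$ divisors of $2^uv$. Hence $d/T=d_1+\dots+d_T$, where each $d_l$ is zero or is such that Step 1 applies to $(s/T^2,d_l)$. Split a set $D$ of size $d/T$ into parts $D_l$ of sizes $d_l$, and put $R_{i,j}=R'_{i,j}=D_{i-j}$, with indices modulo $T$. The assembly of the $(s/T^2,d_{i-j})$-matrices is an $(s,d)$-matrix, and its error is at most $2Td$ by \eqref{eq: err assembly}.

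\emph{Step 3. The general case.}
Let $T$ now be the least power of two exceeding $C\log X$ for a large constant $C$, and put $\gamma=\gamma_1T^2$. Choose $2^u\in[2\sqrt X,4\sqrt X)$, and let $s'=\gamma_12^uv$ be the largest multiple of $\gamma_12^u$ not exceeding $s/T^2-d$. Set
\[
 d_0=d/T,\qquad d'=d_0+T(s/T^2-s').
\]
Then $T^2s'+Td'=s+d$. The numbers $d_0,d'$ are multiples of $\gamma_1$, and $2d_0\le d'\la d+\sqrt X$. Also, $1\le v\le2^u$ and $d'\le2^uv$. Thus Step 2 applies to $s'$ and any multiple of $\gamma_1$ not exceeding $d'$.

Let $D=\{1,\dots,d'\}$ and $D_0=\{1,\dots,d_0\}$. We claim that $D^2\setminus D_0^2$ can be tiled by $O(\log X)$ squares whose sides are multiples of $\gamma_1$. The region between the squares $\{1,\dots,a\}^2$ and $\{1,\dots,2a\}^2$ consists of three squares. Doubling the side from $d_0$ until it lies in $(d'/4,d'/2]$, we are left with two rectangles with side ratios at most $3$. By Kenyon's theorem \cite{Ke}, an $a\times a'$ rectangle with integers $a\le a'$ can be tiled by at most $a'/a+C\log a$ integer squares. Applying it in units of $\gamma_1$ proves the claim.

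Denote the squares by $A_l\times A'_l$, $1\le l\le T/2$, allowing empty ones. For $i,j\in\{2l-1,2l\}$, set
\[
 (R_{i,j},R'_{i,j})=\begin{cases}(A_l,A'_l), & i=j,\\ (D\setminus A_l,\,D\setminus A'_l), & i\ne j.\end{cases}
\]
With $|\Omega_i|=s'$, let the cells $S_{2l-1,2l-1}$ be Hadamard matrices, and let all other cells be the $(s',|R_{i,j}|)$-matrices from Step 2. Exactly one cell is nonzero at each position outside $D_0^2$, and none is nonzero on $D_0^2$. So the assembly is an $(s,d)$-matrix, and \eqref{eq: err assembly} gives the required bound.
\end{proof}

\section{Circulant matrices with scattered zeros} \label{sec: zeros}

In this section we find a sparse subset of $\Z_q$ which carries a measure with small Fourier coefficients and whose complement splits into few flat sets. The construction is a random Cantor-type one, in the spirit of Salem \cite{Sa}. Put $b=2^{\lceil\sqrt{\log X}\rceil}$. For a finite family $\TT$ of integer intervals, define
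\[
 f_\TT(t)=\sum_{I\in\TT}\Big(|I|\,e(t\min I)-\sum_{x\in I}e(tx)\Big).
\]

\begin{lemma} \label{lem: tiling}
Let $2b\le v\le L\le X$. An integer interval of length $L$ has a partition $\TT$ into intervals of length at most $v$ such that
\[
 |\TT|\la L/v,\qquad \norm{f_\TT}_\infty\la\sqrt{Lv}.
\]
Moreover, $\TT$ splits into $\la1$ families of the form $\{a+I: a\in A\}$, where $I$ is an interval and $A$ is $b$-flat.
\end{lemma}

\begin{proof}
We define partitions $\TT(m)$ of $\{0,\dots,m-1\}$ for $m\le L$ recursively, and write $f_m=f_{\TT(m)}$ and $\Lambda=\log_2(2X)$. If $m$ is not a power of two, concatenate the partitions corresponding to its binary digits. If $m\le v$ is a power of two, use a single interval.

Let $m>v$ be a power of two, and put $\ell=m/b\ge2$. Take independent $g_1,\dots,g_b$ uniform in $\{\ell,\dots,2\ell-1\}$. Let $a_i=g_1+\dots+g_i$, and let $\tau$ be the last index with $a_\tau\le m$, so that $m-a_\tau<2\ell$. Define $\TT(m)$ as the concatenation of $\TT(g_1),\dots,\TT(g_\tau)$ and $\TT(m-a_\tau)$. Denote by $\beta$ the maximum of $\norm{f_{m'}}_\infty$ over the powers of two $m'\le\ell$. We claim that the $g_i$ can be fixed so that
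\begin{equation} \label{eq: step}
 \norm{f_m}_\infty\le C\sqrt b\,\Lambda^2\beta .
\end{equation}

Fix $t$ with $0<|t|\le1/2$. For $g<2\ell$, the polynomial $f_g$ has degree less than $2\ell$, vanishes at $0$, and is bounded by $\Lambda\beta$. Bernstein's inequality for its derivative gives $|f_g(t)|\le C\Lambda\beta\min(1,\ell|t|)$. On the other hand, $\phi=\E e(g_1t)$ satisfies $|1-\phi|\ge c\min(1,\ell|t|)$. Indeed, $|\operatorname{Im}\phi|\ge4\ell|t|$ if $\ell|t|\le1/8$, and otherwise $|\phi|=|\sin(\pi\ell t)/(\ell\sin\pi t)|\le1-c$. Hence $\psi=\E f_{g_1}(t)/(1-\phi)$ is $O(\Lambda\beta)$. The random variables
\[
 \zeta_i=e(a_{i-1}t)\big(f_{g_i}(t)-\psi\,(1-e(g_it))\big)
\]
are martingale differences bounded by $C\Lambda\beta$, and telescoping yields
\[
 f_m(t)=\sum_{i\le\tau}\zeta_i+\psi\,(1-e(a_\tau t))+e(a_\tau t)f_{m-a_\tau}(t).
\]
By Azuma's inequality and the union bound over the values of $\tau$, we have $|f_m(t)|\le C\sqrt b\,\Lambda^2\beta$ with probability at least $1-X^{-2}$. The degree of $f_m$ is less than $X$, so $\norm{f_m}_\infty$ is at most twice the maximum of $|f_m|$ on a grid of $O(X)$ points. This proves \eqref{eq: step}.

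Take $\TT=\TT(L)$. The recursion has depth at most $k=\lceil\log_b(L/v)\rceil=O(\sqrt{\log X})$, so $b^k\la L/v$ and $(C\Lambda)^k\la1$. It starts from $\norm{f_m}_\infty\le2v$ for powers of two $m\le v$. Thus \eqref{eq: step} gives $\norm{f_\TT}_\infty\le2v\Lambda(C\sqrt b\,\Lambda^2)^k\la\sqrt{Lv}$.

For a power of two $m>v$, the partition $\TT(m)$ consists of translates of $\TT(m')$ for powers of two $m'\le m/b$, at most $b+1$ for each $m'$. Hence $|\TT|\le\Lambda((b+1)\Lambda)^k\la L/v$. Finally, group the intervals of $\TT$ according to the chain of powers of two $m_0>\dots>m_j$, $j\le k$, through which they arise. There are $\la1$ chains. For a given chain, the left endpoints form a translate of a direct sum $O_1+\dots+O_j$, where $O_i$ is the set of offsets of $\TT(m_i)$ in $\TT(m_{i-1})$. Split each $O_i$ into at most $\Lambda$ sets whose sizes divide $b$, and apply Lemma \ref{lem: flat}(3).
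\end{proof}

\begin{corollary} \label{cor: host}
There is a power of two $\nu_1=\nu_1(X)\la1$ with the following property. Let $q\le2X$ be odd, and let $2b\le v\le(q-1)/2$. Then there are a set $Z\subset\Z_q$ and a probability measure $w$ on $Z$ with
\begin{equation} \label{eq: w}
 \max_z w(z)\le\frac vq,\qquad |Z|\la\frac qv,\qquad \max_{\xi\ne0}\Big|\sum_{z\in Z}w(z)e(\xi z/q)\Big|\la\sqrt{\frac vq}.
\end{equation}
Furthermore, there is a matrix $G=(G_{x-y})_{x,y\in\Z_q}$ with $\nu_1\times\nu_1$ blocks such that $G_z=0$ for $z\in Z$, all other $G_z$ are sign matrices, and $\err(G)\la q/v$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem: tiling} to $[1,L]$ with $L=(q-1)/2$. Let $Z$ consist of $0$ and the points $\pm\min I$, $I\in\TT$, with $w(0)=1/q$ and $w(\pm\min I)=|I|/q$. For $\xi\ne0$, the sum in \eqref{eq: w} equals $(2/q)\operatorname{Re}f_\TT(\xi/q)$, so \eqref{eq: w} holds.

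The set $[1,L]\setminus Z$ is a disjoint union of direct sums $A_i+I_i$, $1\le i\le T$, where $A_i$ is $b$-flat, $|A_i|\le|Z|$, and $I_i$ is an interval. Allowing empty sets, we may assume that $T\la1$ is a power of two depending only on $X$. Any $T$ masses can be divided among $T$ bins of equal mass so that each bin draws on at most two of them. To see this, put the smallest mass in a bin, fill the bin up from the largest, and use induction; this is Walker's alias method \cite{Wa}. Apply it to the masses $|A_i||I_i|$, cut the intervals $I_i$ in the corresponding proportions, and round the cut points. We obtain a partition of $[1,L]\setminus Z$ into sets $P_1,\dots,P_T$ with $2|P_l|=q/T+O(|Z|)$, each of which is a union of at most two $b\nu$-flat sets.

By Lemma \ref{lem: flat}(4),(5), the set $P_l\cup(-P_l)$ is $\nu'$-flat with $\nu'=(4b\nu)^4$. Let $F_l$ be the corresponding function. Put $\nu_1=T\nu'$, and let $G_z$ be the coefficients of $\sum_lF_l\otimes h_lh_l^\top$. By \eqref{eq: layers}, the squared singular values of $G$ are $2T^2\nu'|P_l|=\nu_1q+O(T\nu_1|Z|)$.
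\end{proof}

\section{Approximately Hadamard matrices} \label{sec: approx}

Both upper bounds will follow from the next statement.

\begin{theorem} \label{th: main}
There is a positive integer $g=g(X)\la1$ with the following property. Let $X\le n\le2X$, and suppose that
\[
 n=gqr^2+\Delta,
\]
where $q$ is prime, $1\le r\le X^{1/100}$ is an integer, and $0\le\Delta\le X^{2/3}$. Then there is a sign matrix $V$ of order $n$ with
\[
 \err(V)\la(r^7+\Delta^{1/4})\sqrt n .
\]
\end{theorem}

We need three more lemmas. The coupling of Paley matrices will act on constant vectors by a matrix which has zero diagonal and is symmetric up to the signs of its entries. The first lemma shows that these restrictions permit a one-dimensional kernel. This is what makes odd orders accessible.

\begin{lemma} \label{lem: core}
There are real matrices $O_0,O_1$ of order $32$, a vector $y\in\{\pm1\}^{32}$, signs $\e_{i,j}=\e_{j,i}$, and an involution $\sigma$ of the index set without fixed points such that
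\[
 O_0^\top O_0=I-\tfrac1{32}yy^\top,\qquad O_0^\top\one=0,\qquad O_1^\top O_1=I,
\]
and both matrices satisfy $O(j,i)=\e_{i,j}O(i,j)$ and $O(i,i)=O(i,\sigma(i))=0$.
\end{lemma}

\begin{proof}
The matrix
\[
 A_1=\frac14\begin{pmatrix}3&1&1&1\\-1&-1&\sqrt5&-\sqrt5\\-1&-\sqrt5&-1&\sqrt5\\-1&\sqrt5&-\sqrt5&-1\end{pmatrix}
\]
satisfies $A_1A_1^\top=I-\frac14\one\one^\top$ and annihilates $y_0=(-1,1,1,1)^\top$. Hence $A_1^\top A_1=I-\frac14y_0y_0^\top$. Let $A_2,A_3,A_4$ be direct sums of two rotations in coordinate planes, with the diagonals
\[
 -\tfrac14(1,1,-1,-1),\qquad -\tfrac14(1,-1,1,-1),\qquad -\tfrac14(1,-1,-1,1).
\]
Let $A_5=\dots=A_8$ be a skew-symmetric orthogonal matrix of order $4$. All $A_l$ are skew-symmetric off the diagonal, and the diagonals of $A_1,\dots,A_4$ sum to zero. Using the Walsh vectors of length $8$, set
\[
 O_0=\frac18\sum_{l=1}^8A_l\otimes h_lh_l^\top,\qquad O_1=A_5\otimes I_8,\qquad y=y_0\otimes\one.
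\]
Write the indices as $(a,u)$ with $1\le a\le4$ and $u\in\Z_8$. Take $\e_{i,j}=1$ if the first coordinates of $i$ and $j$ agree, and $\e_{i,j}=-1$ otherwise. Since $h_l(u+4)=h_l(u)$ for $l\le4$, all assertions hold with $\sigma(a,u)=(a,u+4)$.
\end{proof}

The second lemma produces the sparse noise.

\begin{lemma} \label{lem: noise}
Let $q\in[X^{0.9},2X]$ be odd, let $1\le\mu\le X^{0.1}$ be an integer, and let $Z$ be given by Corollary \ref{cor: host} with $v=\sqrt q/(2\mu)$. For every real $\mu\times\mu$ matrix $\Gamma$ with $\norm\Gamma\le1$, there are signed permutation matrices $U_z$, $z\in Z$, such that
\[
 \Big\|\sum_{z\in Z}U_z-\sqrt q\,\Gamma\Big\|\le\mu,\qquad
 \max_{\xi\ne0}\Big\|\sum_{z\in Z}e(\xi z/q)U_z\Big\|\la\mu^{3/2}q^{1/4}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq: w}, we have $2\mu\sqrt q\le|Z|\la\mu\sqrt q$ and $\mu\sqrt q\,w(z)\le1/2$. Independently for each $z$, choose a uniformly random permutation matrix, and give its nonzero entry at $(a,a')$ a random sign with mean $\mu\sqrt q\,w(z)\Gamma(a,a')$. Then $\E U_z=\sqrt q\,w(z)\Gamma$.

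Put $t=\sqrt{|Z|}\log X$. By Hoeffding's inequality and the union bound, there is a realization with the following two properties. For all $\xi\in\Z_q$, every entry of $\sum_ze(\xi z/q)U_z$ is within $t$ of its mean. Also, every position is occupied in at least $|Z|/\mu-t\ge\sqrt q$ of the matrices $U_z$.

A sum of $N\ge\sqrt q$ signs can take any of the values $-N,-N+2,\dots,N$. Changing at most $(t+1)/2$ signs at each position, we can therefore bring all entries of $\sum_zU_z$ within $1$ of those of $\sqrt q\,\Gamma$. For $\xi\ne0$, the means of the entries are $\la\sqrt v\le q^{1/4}$ by \eqref{eq: w}, so after these changes the entries are $\la\mu^{1/2}q^{1/4}$. It remains to bound the norm of a matrix by $\mu$ times its largest entry.
\end{proof}

The third lemma removes a small number of zeros. Its last step is the random rounding used in \cite{AJM}.

\begin{lemma} \label{lem: fill}
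Let $V_0$ be a matrix of order $n\ge2$ with entries $0,\pm1$. Assume that it has $m\le n$ zeros and that $\err(V_0)\le n$. Then there is a sign matrix $V$ of order $n$ with
\[
 \err(V)\le C\big(\err(V_0)+m+m^{1/4}\sqrt n\log n\big).
\]
\end{lemma}

\begin{proof}
Assume that $m\ge1$. Let $E$ have independent random signs at the zeros of $V_0$ and vanish elsewhere, and put $L=V_0E^\top V_0/n$. By Hoeffding's inequality, we can fix $E$ so that the entries of $L$ are bounded by $p=C\sqrt{m\log n}/n$. Note that $\norm{V_0}\le\sqrt{2n}$, $\norm E\le\sqrt m$, and $\norm L\le2\sqrt m$. In the identity
\[
 V_0^\top(E-L)=(V_0^\top E-E^\top V_0)-\tfrac1n(V_0^\top V_0-nI)E^\top V_0,
\]
the first term is skew-symmetric. Hence $V_1=V_0+E-L$ satisfies $\err(V_1)\le4\err(V_0)+9m$.

The matrix $V_2=V_1/(1+p)$ has $\err(V_2)\le\err(V_1)+2pn$ and $\norm{V_2}\le C\sqrt n$, and the absolute values of its entries lie in $[1-2p,1]$. Let $V$ have independent $\pm1$ entries with $\E V=V_2$. Their variances are at most $4p$, so the matrix Bernstein inequality \cite[Theorem 6.1.1]{Tr} gives
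\[
 \E\norm{V-V_2}\le C\big(\sqrt{np\log n}+\log n\big)\le C'm^{1/4}\log n.
\]
Any realization satisfying this bound has the required property.
\end{proof}

We can now carry out the main construction.

\begin{proof}[Proof of Theorem \ref{th: main}]
We first fix the parameters. Let $T=32$, and let $\mu_1\la1$ be the least power of four divisible by $\nu_1$ and $T\gamma$. Set
\[
 g=T^2\mu_1\nu^2,\qquad \mu=\mu_1\nu^2r^2,\qquad s=\mu q,
\]
so that $n=T^2s+\Delta$. Write $\Delta=Td+k$ with $\gamma\mid d$ and $0\le k<T\gamma\le\mu_1$. Since $\mu\le X^{0.03}$ and $q\ge X^{0.9}$, Lemmas \ref{lem: hole} and \ref{lem: noise} apply. We will construct a sign matrix $M$ of order $n-k$ with an approximate kernel of dimension $k$, and then add $k$ rows and columns.

Let $H$ be a Hadamard matrix of order $\nu r$. Let $B_1$ be the tensor power of order $\mu_1$ of the Hadamard matrix $\one\one^\top-2I_4$, and put $B=B_1\otimes H\otimes H$. The Walsh vectors are eigenvectors of $B_1$. The identity $H\cdot H^\top\cdot H^\top=\nu rH^\top$ shows that the entries of $H^\top$ form an eigenvector of $H\otimes H$. Thus $B$ is a Hadamard matrix of order $\mu$ with $k$ orthogonal eigenvectors $\beta_1,\dots,\beta_k\in\{\pm1\}^\mu$, and $B^\top\beta_a=\pm\sqrt\mu\,\beta_a$. Let $\Pi$ be the orthogonal projection onto their span. In the notation of Lemma \ref{lem: core}, define
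\[
 \Gamma=O_0\otimes\Pi+O_1\otimes(I_\mu-\Pi).
\]
Its $\mu\times\mu$ blocks satisfy $\Gamma_{j,i}=\e_{i,j}\Gamma_{i,j}^\top$ and $\Gamma_{i,i}=\Gamma_{i,\sigma(i)}=0$. Moreover,
\begin{equation} \label{eq: Gamma}
 \Gamma^\top\Gamma=I-\tfrac1Tyy^\top\otimes\Pi,\qquad \Gamma^\top(\one\otimes\beta_a)=0.
\end{equation}

\emph{The coupling.}
Let $\chi$ be the Legendre symbol modulo $q$. The Paley matrix $Q=(\chi(u-u'))_{u,u'\in\Z_q}$ satisfies
\[
 Q\one=0,\qquad Q^\top=\chi(-1)Q,\qquad Q^\top Q=qI-\one\one^\top,
\]
see \cite{Pa}. Fix $i<j$ with $j\ne\sigma(i)$, and choose $\lambda=\lambda_{i,j}$ with $\chi(-\lambda)=-\e_{i,j}$. Let $P_z$ be the permutation matrix with ones at the positions $(\lambda u+z,u)$. Then $QP_z=\chi(\lambda)P_zQ$, and so
\begin{equation} \label{eq: commute}
 Q^\top P_z+\e_{i,j}P_zQ=0.
\end{equation}
Apply Lemma \ref{lem: noise} to $\Gamma_{i,j}$, and set
\[
 K_{i,j}=\sum_{z\in Z}P_z\otimes U_z,\qquad K_{j,i}=\e_{i,j}K_{i,j}^\top .
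\]
Together with $K_{i,i}=K_{i,\sigma(i)}=0$, these blocks define an operator $K$ on $\R^T\otimes\R^q\otimes\R^\mu$. Put $\QQ=I_T\otimes Q\otimes I_\mu$. By \eqref{eq: commute}, $\QQ^\top K+K^\top\QQ=0$, that is,
\begin{equation} \label{eq: tangent}
 (\QQ+K)^\top(\QQ+K)=\QQ^\top\QQ+K^\top K.
\end{equation}

The subspace $\mathcal E=\R^T\otimes\one\otimes\R^\mu$ and its orthogonal complement are invariant under $\QQ$ and $K$. On $\mathcal E$ we have $\QQ=0$ and $\|K-\sqrt q\,\Gamma\|\le T\mu$. On $\mathcal E^\perp$ we have $\QQ^\top\QQ=qI$. Each $K_{i,j}$ with $i<j$ is a block circulant matrix times a permutation preserving constants, so Lemma \ref{lem: noise} bounds the norm of $K$ on $\mathcal E^\perp$ by $\la\mu^{3/2}q^{1/4}$. Define
\[
 N=(I_T\otimes I_q\otimes B)(\QQ+K+I),
\]
and let $\Pi'$ be the orthogonal projection onto the span of the vectors $y\otimes\one\otimes\beta_a$. The summand $I$ changes the Gram matrix in \eqref{eq: tangent} by $O(\sqrt q)$. Hence \eqref{eq: Gamma} and \eqref{eq: tangent} imply
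\begin{equation} \label{eq: N}
 \norm{N^\top N-s(I-\Pi')}\la\mu^4\sqrt q\la r^7\sqrt n .
\end{equation}
By the second identity in \eqref{eq: Gamma}, we also have
\begin{equation} \label{eq: cokernel}
 \|N^\top x\|_2\le C\mu^{3/2}\|x\|_2\qquad\text{for } x\in\operatorname{span}\{\one\otimes\one\otimes\beta_a: a\le k\}.
\end{equation}

\emph{The assembly.}
Identify each $\Omega_i$ with $\Z_q\times\{1,\dots,\mu\}$. Let $|D|=d$ and $R_{i,\sigma(i)}=R'_{i,\sigma(i)}=D$. The cells are chosen as follows.
\begin{itemize}
\item $S_{i,i}=(Q+I_q)\otimes B$. This is a sign matrix.
\item One of the cells $S_{i,\sigma(i)}$ is a Hadamard matrix of order $s+d$. The others are $(s,d)$-matrices from Lemma \ref{lem: hole}.
\item For $i<j$ with $j\ne\sigma(i)$, the cell $S_{i,j}$ has the block $G_{u'-\lambda_{i,j}u}\otimes H'$ at the position $(u',u)$, and $S_{j,i}=S_{i,j}^\top$. Here $G$ is the matrix of Corollary \ref{cor: host} associated with $Z$, and $H'$ is a Hadamard matrix of order $\mu/\nu_1$.
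\end{itemize}
All cells with $i\ne j$ satisfy
\begin{equation} \label{eq: cells}
 \err(S_{i,j})\la\mu^2\sqrt q+d+\sqrt X .
\end{equation}
In the third case, the nonzero blocks of $(I_q\otimes B)K_{i,j}$ are products of $B$ and signed permutation matrices. So they are sign matrices, and they occupy exactly the zero blocks of $S_{i,j}$. The same holds for the pair $(j,i)$. Placing $(I_q\otimes B)K_{i,j}$ on $\Omega_i\times\Omega_j$, we conclude that
\[
 M=\sum_{i,j}S_{i,j}\otimes h_jh_i^\top+\sum_{i,j}(I_q\otimes B)K_{i,j}\otimes h_ih_j^\top
\]
is a sign matrix of order $T^2s+Td=n-k$. The term $(i,j)$ of the second sum maps $\CC_{j,j}$ to $\RR_{i,i}$ and vanishes on $\CC_{j,j}^\perp$. Therefore $M$ maps $\bigoplus_j\CC_{j,j}$ to $\bigoplus_i\RR_{i,i}$ by the matrix $TN$, and it still maps $\CC_{i,j}$ to $\RR_{i,j}$ by $TS_{i,j}$ for $i\ne j$.

\emph{The border.}
Let $\beta_{a,i}\in\R^\Omega$ be the copy of $\one\otimes\beta_a$ supported on $\Omega_i$. Let $\Xi$ and $\Upsilon$ be the $(n-k)\times k$ matrices whose $a$-th columns are
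\[
 \sum_{i=1}^T\beta_{a,i}\otimes h_i\qquad\text{and}\qquad\sum_{i=1}^Ty(i)\,\beta_{a,i}\otimes h_i,
\]
respectively. Their entries are $\pm1$, except for the $Td$ zero rows coming from $D$, and $\Xi^\top\Xi=\Upsilon^\top\Upsilon=T^2sI_k$. The columns of $\Xi$ correspond to the vectors in \eqref{eq: cokernel}. The operator $\Upsilon\Upsilon^\top$ acts as $T^2s\,\Pi'$ on $\bigoplus_j\CC_{j,j}$ and vanishes on the complement. Set
\[
 V_0=\begin{pmatrix}M&\Xi\\ \Upsilon^\top&0\end{pmatrix},\qquad\text{so that}\qquad
 V_0^\top V_0=\begin{pmatrix}M^\top M+\Upsilon\Upsilon^\top&M^\top\Xi\\ \Xi^\top M&T^2sI_k\end{pmatrix}.
\]
Since $n-T^2s=\Delta$, the estimates \eqref{eq: N}, \eqref{eq: cokernel}, and \eqref{eq: cells} give $\err(V_0)\la r^7\sqrt n+\Delta$. The matrix $V_0$ has $2kTd+k^2\le2k\Delta\la\Delta$ zeros. It remains to apply Lemma \ref{lem: fill} and to note that $\Delta\le\Delta^{1/4}\sqrt n$, because $\Delta\le n^{2/3}$.
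\end{proof}

\section{Choosing the prime} \label{sec: prime}

In this section we deduce the upper bounds from Theorem \ref{th: main}.

\begin{proof}[Proof of Theorem \ref{th: all}]
Take $X=n$ and $r=1$, and let $q$ be the largest prime not exceeding $n/g$. Then $0\le\Delta\le gn^\theta\le n^{2/3}$ for large $n$. Theorem \ref{th: main} gives $\err(V)\le n^{1/2+\theta/4+o(1)}$, and \eqref{eq: kappa} completes the proof. The value $\theta=21/40$ is admissible by \cite{BHP}.
\end{proof}

For Theorem \ref{th: almost all} we use the freedom in $r$. We need the following standard consequence of van der Corput's derivative tests, see \cite[Chapter 8]{IK}. For every $A>1$ there is $c>0$ such that
\begin{equation} \label{eq: vdC}
 \sum_{R<r\le4R}r^{-1-2it}=O_A(R^{-c})\qquad\text{for } R^{1/2}\le|t|\le R^A .
\end{equation}

\begin{lemma} \label{lem: dense}
Let $0<\e<1/100$. There is $c=c(\e)>0$ such that for all real $x\in[Y,2Y]$ outside a set of measure $O_\e(Y^{1-c})$, there are a prime $q$ and an integer $1\le r\le Y^\e$ with $0\le x-qr^2\le Y^{2\e}$.
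\end{lemma}

\begin{proof}
Assume that $Y$ is large, and put $R=Y^\e/4$ and $P=Y/(4R^2)$. Let $\varphi$ be the density of $\log q+\zeta$, where $q$ is a uniformly random prime in $(P,2P]$ and $\zeta$ is independent of $q$ and uniform in $[0,1/P]$. There are at least $cP/\log Y$ such primes, and their logarithms are $1/(2P)$-separated. Hence
\[
 \norm\varphi_2^2\le\norm\varphi_\infty\le C\log Y,\qquad |\hat\varphi(t)|\le2P/|t|,
\]
where $\hat\varphi(t)=\int\varphi(u)\exp(-itu)\,du$.

Let $\rho$ be the measure with mass $1/r$ at $2\log r$ for each integer $r\in(R,4R]$. Let $\rho_0$ be half the Lebesgue measure on $[\log R^2,\log(16R^2)]$, so that $\hat\rho_0(t)=\int_R^{4R}u^{-1-2it}\,du$. For $|t|\le\sqrt R$, comparing the sum with the integral gives $\hat\rho(t)-\hat\rho_0(t)=O(R^{-1/2})$. For $\sqrt R\le|t|\le Y^3$, we use \eqref{eq: vdC} and $\hat\rho_0(t)=O(1/|t|)$. For larger $|t|$, both transforms are $O(1)$. By Plancherel's theorem,
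\[
 \norm{\varphi*\rho-\varphi*\rho_0}_2^2=O_\e\big(R^{-c'}\log Y+P^2Y^{-3}\big)=O_\e(Y^{-c}).
\]

If $x\in[Y,2Y]$ and $q\in(P,2P]$, then $2R^2\le x/q\le8R^2$. This shows that $\varphi*\rho_0=1/2$ on $[\log Y,\log2Y]$. Therefore $(\varphi*\rho)(\log x)>0$ for all $x\in[Y,2Y]$ outside a set of measure $O_\e(Y^{1-c})$. For such $x$ there are $q,r$ with $0\le\log x-\log(qr^2)\le1/P$, and then $x-qr^2\le2Y/P\le Y^{2\e}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th: almost all}]
Let $\e<1/100$, and apply Lemma \ref{lem: dense} with $Y=X/g$. For all but $O_\e(gY^{1-c})=O_\e(X^{1-c/2})$ integers $n\in[X,2X]$, the interval $[(n-1)/g,n/g]$ contains a point of $[Y,2Y]$ which is not exceptional. Such $n$ can be written as $gqr^2+\Delta$ with $r\le X^\e$ and $0\le\Delta\le gX^{2\e}+1$. By Theorem \ref{th: main} and \eqref{eq: kappa}, they satisfy $\kappa(n)\le1+n^{-1/2+8\e}$ when $X$ is large. We finish by replacing $\e$ with $\e/8$ and summing over dyadic ranges.
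\end{proof}

\section{No matrices with a smaller condition number} \label{sec: lower}

The lower bound uses congruences familiar from the maximal determinant problem \cite{Eh}, together with the variance inequality of Bhatia and Davis \cite{BD}.

\begin{proof}[Proof of Theorem \ref{th: lower}]
Let $V$ be an invertible sign matrix of order $n$, and let $\lambda_1\ge\dots\ge\lambda_n>0$ be the eigenvalues of $V^\top V$. Their mean is $n$. Denote their variance by $\tau^2$. Then $n\tau^2$ is the sum of the squares of the off-diagonal entries of $V^\top V$.

If $n$ is odd, then all these entries are odd, so $\tau^2\ge n-1$. If $n\equiv2\pmod4$, divide the columns into two classes according to the parity of the number of negative entries. Two columns of the same class differ in an even number of places, so their inner product is $2$ modulo $4$. There are at least $n(n-2)/2$ such ordered pairs of distinct columns. Since $n\ge6$, we get $\tau^2\ge2(n-2)\ge n-1$ in this case as well.

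Averaging the inequalities $(\lambda_1-\lambda_i)(\lambda_i-\lambda_n)\ge0$ over $i$ gives $\tau^2\le(\lambda_1-n)(n-\lambda_n)$. With $\kappa=\kappa(V)=\sqrt{\lambda_1/\lambda_n}$, it follows that
\[
 \frac{n-1}{n^2}\le\max_{u\in\R}\,(\lambda_1u-1)(1-\lambda_nu)=\frac{(\lambda_1-\lambda_n)^2}{4\lambda_1\lambda_n}
 =\Big(\frac{\kappa-\kappa^{-1}}2\Big)^2\le(\kappa-1)^2 . \qedhere
\]
\end{proof}

\end{document}
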